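\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A parity barrier for the zeros of the zeta function]{A parity barrier for the zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery's pair correlation conjecture implies that almost all zeros of the Riemann zeta function are simple and on the critical line, so that Hardy's function $Z(t)$ changes sign at almost all of them. We ask whether correlations also determine how often each sign occurs. We show that the full GUE hypothesis forces $Z(t)$ and $\re\zeta(1/2+it)$ to be positive half of the time, and forces half of the Gram points to be good. Our main theorem is that none of these conclusions follows from the GUE correlations of any finite number of orders, even when these are combined with the correlations of all orders for test functions of any fixed bandwidth. The proof perturbs the circular unitary ensemble so as to bias the sign of the characteristic polynomial while preserving all of these statistics exactly.
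\end{abstract}

\maketitle

\section{Introduction}

The correlations of the zeros of the Riemann zeta function have recently proved to be more powerful than had been expected. Montgomery \cite{Mo73} deduced from his pair correlation theorem that, on the Riemann hypothesis (RH), two thirds of the zeros are simple. An argument found by Claude and verified by Alp\"oge and Furman \cite{AF26} showed unconditionally that $67.25\%$ of the zeros are simple and on the critical line, and Lamzouri \cite{La26} reduced this to one Hilbert space inequality. The proportion has since been raised to $67.35\%$ by Knausg{\aa}rd \cite{Kn26} and, on RH, to $71.27\%$ by Xu \cite{Xu26}. Goldston, Lee, Schettler and Suriajaya \cite{GLSS25} proved that the full pair correlation conjecture gives $100\%$.

Write $Z(t)=e^{i\theta(t)}\zeta(1/2+it)$ for Hardy's function, where $\theta$ is the Riemann--Siegel phase. The results above count sign changes of $Z$. Much less is known about the sign itself. Gonek and Ivi\'c \cite{GI17} proved that each sign occurs on a positive proportion of $[T,2T]$, and obtained a proportion above $0.32$ from RH and the pair correlation conjecture. The true proportion is expected to be $1/2$, although Bober, Ge and Milinovich \cite{BGM26} have observed a marked numerical bias between the odd and even gaps of certain Dirichlet $L$-functions. One may ask the same question about the sign of $\re\zeta(1/2+it)$ (see \cite{ABL13}), and about the sign of $\zeta$ at Gram points.

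All three questions concern the parity of the number of zeros up to a given height. Let $x_1\leq x_2\leq\cdots$ be a sequence of non-negative numbers, and put
$$
\mc N(x):=|\{j:x_j\leq x\}|\qquad\text{and}\qquad\sigma(x):=(-1)^{\mc N(x)}.
$$
We always assume that $\mc N(x)\sim x$. Define
\begin{equation}\label{Eq:Biases}
\begin{gathered}
B_1(T):=\frac1T\int_0^T\sigma(x)\,dx,\qquad
B_2(T):=\frac1T\int_0^T\sigma(x)\sgn(\cos\pi x)\,dx,\\
B_3(T):=\frac1T\sum_{0\leq k<T}(-1)^k\sigma(k).
\end{gathered}
\end{equation}
For the zeta function we take $x_j=\theta(\gamma_j)/\pi+1$, where $\gamma_1\leq\gamma_2\leq\cdots$ are the positive ordinates, listed with multiplicity. Zeros off the critical line come in pairs with equal ordinates. Hence, with $x=\theta(t)/\pi+1$ and $t\geq10$, we have
$$
Z(t)=-\sigma(x)|Z(t)|\qquad\text{and}\qquad\zeta(1/2+it)=\sigma(x)e^{-\pi ix}|Z(t)|.
$$
Thus $B_1$ measures the imbalance of the sign of $Z$, and $B_2$ that of $\re\zeta$. The Gram points correspond to $x\in\Z$, and $B_3$ measures the excess of good Gram points (those where $\zeta>0$) over bad ones.

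Let $n\geq2$ and let $\varphi$ be a function on $\R^{n-1}$. The GUE prediction for the $n$-level correlation is
\begin{multline}\label{Eq:GUE}
\lim_{T\to\infty}\frac1T\sum_{\substack{j_1,\dots,j_n\leq\mc N(T)\\ \text{distinct}}}\varphi(x_{j_2}-x_{j_1},\dots,x_{j_n}-x_{j_1})\\
=\int_{\R^{n-1}}\varphi(u_2,\dots,u_n)\det_{1\leq i,j\leq n}\left(\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\right)du_2\cdots du_n,
\end{multline}
where $u_1=0$. We say that a sequence satisfies the \emph{$n$-level conjecture} if \eqref{Eq:GUE} holds for all continuous compactly supported $\varphi$. The case $n=2$ is the pair correlation conjecture. We say that a Schwartz function $\varphi$ has \emph{bandwidth} $\lambda$ if $\widehat\varphi$ is supported where all of $|\xi_2|,\dots,|\xi_n|$ and $|\xi_2+\dots+\xi_n|$ are at most $\lambda$. Here $\widehat\varphi(\xi)=\int\varphi(u)e^{-2\pi i\xi\cdot u}\,du$. The test functions allowed in the theorems of Montgomery \cite{Mo73}, Hejhal \cite{He94}, and Rudnick and Sarnak \cite{RS96} all have bandwidth $1$.

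Our main result is that information of this kind cannot balance the parity of $\mc N(x)$. The situation recalls the parity problem of sieve theory.

\begin{thm}\label{Thm:Main}
Let $n_0\geq2$ and $\lambda>0$. There is a strictly increasing sequence with $\mc N(x)\sim x$ such that
\begin{enumerate}
\item the $n$-level conjecture holds for every $2\leq n\leq n_0$;
\item formula \eqref{Eq:GUE} holds for every $n\geq2$ and every $\varphi$ of bandwidth $\lambda$;
\item $\liminf_{T\to\infty}B_i(T)>0$ for $i=1,2,3$.
\end{enumerate}
There is also a strictly increasing sequence satisfying \textup{(1)} and \textup{(2)} for which $\limsup_{T\to\infty}B_i(T)<0$ for $i=1,2,3$.
\end{thm}

The restriction to finite $n_0$ is necessary. This is shown by the following easier statement, which may be known to experts.

\begin{thm}\label{Thm:Converse}
If a sequence with $\mc N(x)\sim x$ satisfies the $n$-level conjecture for every $n$, then $B_i(T)\to0$ for $i=1,2,3$. In particular, if the ordinates of the zeta zeros satisfy all these conjectures, then $Z(t)$ and $\re\zeta(1/2+it)$ are each positive on a set of density $1/2$, and half of the Gram points are good.
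\end{thm}

\begin{rem}
We do not improve any of the proportions quoted above, and Theorem \ref{Thm:Main} does not suggest that the zeta function has a bias. It is a statement about what can be deduced from correlations. The sequence that it provides models zeros which are all simple and on the critical line. So the constant of Gonek and Ivi\'c cannot be raised to $1/2$ using only RH, the simplicity of the zeros, finitely many correlation conjectures, and an extension of the Rudnick--Sarnak theorem to a fixed larger range. Arguments using other arithmetic information are not excluded.
\end{rem}

The closest earlier results are due to Lagarias and Rodgers \cite{LR20,LR21} and Tao \cite{Ta19}. They showed that the correlations of bandwidth $1$ are compatible with the Alternative Hypothesis, in which all normalized gaps are multiples of $1/2$. Rodgers and Vallabhaneni \cite{RV24} studied the moments of the characteristic polynomial in that model. From these works we take the idea that band-limited statistics cannot detect a perturbation with a spectral gap. Their model violates the pair correlation conjecture. To preserve it, along with the other correlations of order at most $n_0$, we perturb more than $n_0$ close pairs of points at once. The coefficient of each perturbation depends on the parity of the remaining configuration, and this creates the bias.

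The main difficulty is positivity. A function with a spectral gap cannot have compact support, so the perturbations overlap. We control them by a zero-freeness lemma for polymer partition functions, of the type due to Koteck\'y and Preiss \cite{KP86} and Dobrushin \cite{Do96}. Related expansions were used by Kuna, Lebowitz and Speer \cite{KLS07} to construct point processes of low density with prescribed correlations.

\section{The key proposition}

Let $N$ be a large even integer, let $\T:=\R/N\Z$, and let $\|x\|$ be the distance from $x$ to $N\Z$. A \emph{configuration} $X$ is a subset of $\T$ of even cardinality, together with one of the two locally constant functions $s_X:\T\setminus X\to\{\pm1\}$ that change sign at every point of $X$. The analogue of Hardy's function is the real trigonometric polynomial
$$
Z_X(t):=s_X(t)\prod_{x\in X}\left|2\sin\frac{\pi(t-x)}N\right|.
$$
We write $B_i(X)$ for the quantities \eqref{Eq:Biases} with $s_X$ in place of $\sigma$ and with $T=N$.

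Let $\E$ denote expectation in the circular unitary ensemble. Thus $X$ consists of $N$ points with joint density proportional to
$$
\Delta(X):=\prod_{\{x,x'\}\subset X}\left|2\sin\frac{\pi(x-x')}N\right|^2,
$$
and the two choices of $s_X$ are equally likely. The correlation functions of this ensemble are
\begin{equation}\label{Eq:Rho}
\rho_k(y_1,\dots,y_k)=\det_{1\leq i,j\leq k}\left(\frac{\sin\pi(y_i-y_j)}{N\sin(\pi(y_i-y_j)/N)}\right).
\end{equation}
These are Gram determinants of unit vectors, so $0\leq\rho_{k+1}(y_1,\dots,y_{k+1})\leq\rho_k(y_1,\dots,y_k)\leq1$.

We say that a function on configurations with $N$ points is \emph{admissible} if it has the form
\begin{equation}\label{Eq:Admissible}
H(X)=\Phi(X)\,Z_X(t_1)\cdots Z_X(t_k)\sum_{\substack{y_1,\dots,y_n\in X\\ \text{distinct}}}\psi(y_1,\dots,y_n).
\end{equation}
Here $0\leq k\leq\lambda N$ and $0\leq n\leq n_0$, the function $\psi$ is bounded and measurable, and $\Phi$ is a symmetric trigonometric polynomial whose frequencies in each variable lie in $[-\lambda,\lambda]$. (The frequency of $e^{2\pi i\xi x}$ is $\xi$.)

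\begin{pro}\label{Pro:Key}
Let $n_0\geq2$ and $\lambda>0$. There is a constant $\kappa>0$ with the following property. For every large even $N$ there is a bounded, almost everywhere positive function $f$ on configurations with $N$ points such that
\begin{equation}\label{Eq:SameMeans}
\E(fH)=\E(H)\qquad\text{for every admissible }H,
\end{equation}
and
\begin{equation}\label{Eq:Biased}
\E(fB_i)\geq\kappa\qquad\text{for }i=1,2,3.
\end{equation}
\end{pro}

\begin{rem}
Taking $H=1$ shows that $f$ is a probability density. By \eqref{Eq:SameMeans}, all shifted moments of $Z_X$ of integer order up to $\lambda N$ keep their values in the model of Keating and Snaith \cite{KS00}. In particular the odd moments in this range vanish, although the sign of $Z_X$ is biased.
\end{rem}

The positivity of $f$ will come from the following lemma. Let $\mc E$ be a finite set, and let $I$ be a symmetric real function on $\mc E^2$ with $I(e,e)=0$. For $z\in\R^{\mc E}$ put
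$$
\Xi(z):=\sum_{M\subset\mc E}\ \prod_{e\in M}z_e\prod_{\substack{\{e,e'\}\subset M\\e\neq e'}}I(e,e').
$$
Call $M$ \emph{compatible} if $I(e,e')\neq0$ for all distinct $e,e'\in M$. For $\tau\in[0,\infty)^{\mc E}$ write $\tau^M_e:=\tau_e\prod_{e'\in M}|I(e,e')|$.

\begin{lem}\label{Lem:Positivity}
Suppose that for every compatible $M$ and every $e\in\mc E$ we have
\begin{equation}\label{Eq:Small}
\sum_{e'\in\mc E}\tau^M_{e'}\,|I(e,e')-1|\leq\frac18.
\end{equation}
Then on the box $\{z:|z_e|\leq\tau_e\text{ for all }e\}$ the function $\Xi$ is positive and satisfies
$$
|\log\Xi(z)-\log\Xi(z')|\leq2\|z-z'\|_1.
$$
\end{lem}

\begin{proof}
For $S\subset\mc E$ and compatible $M$, let $Q(S,M)$ be the box of vectors supported in $S$ with $|z_e|\leq\tau_e^M$ for all $e$. We prove both assertions on every $Q(S,M)$, by induction on $|S|$. They are trivial if the box is $\{0\}$, since $\Xi(0)=1$.

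Let $z\in Q(S,M)$, and let $e\in S$ satisfy $\tau_e^M>0$. Then $M\cup\{e\}$ is compatible. Let $z^0$ be $z$ with its $e$-th coordinate replaced by $0$, and put $z^1_{e'}:=z_{e'}I(e,e')$. We have
$$
\Xi(z)=\Xi(z^0)+z_e\,\Xi(z^1),
$$
where $z^0\in Q(S\setminus\{e\},M)$ and $z^1\in Q(S\setminus\{e\},M\cup\{e\})$. Let $z^*_{e'}$ be the point nearest to $0$ on the segment from $z^0_{e'}$ to $z^1_{e'}$. Then $z^*$ lies in both of these boxes, and \eqref{Eq:Small} gives
$$
\|z^0-z^*\|_1+\|z^*-z^1\|_1=\|z^0-z^1\|_1\leq1/8.
$$
By the induction hypothesis, $0<\Xi(z^1)\leq e^{1/4}\,\Xi(z^0)\leq\frac43\Xi(z^0)$. The term $e'=e$ of \eqref{Eq:Small} shows that $|z_e|\leq1/8$. Hence $\Xi(z)\geq\frac56\Xi(z^0)>0$, and
$$
0<\frac{\partial}{\partial z_e}\log\Xi(z)=\frac{\Xi(z^1)}{\Xi(z)}\leq\frac85.
$$
Since $Q(S,M)$ is convex, this completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:Key}]
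Fix an even integer $m>n_0$. Fix also a non-zero Schwartz function $g$ such that $\widehat g$ is even, non-negative and supported in $1\leq|\xi|\leq2$. Then $g$ is real and even, and $g(0)>0$. We shall choose a small $\delta>0$ in terms of $m$, $g$ and $\lambda$, and then a small $\eps>0$ in terms of these and $\delta$. Neither will depend on $N$. We assume from the start that $1/\delta>\max(3\lambda+2,4m)$. Put
$$
G(y):=\sum_{k\in\Z}g\left(\frac{y+kN}\delta\right)\qquad\text{and}\qquad w(y):=\frac1{(1+\|y\|)^2}.
$$
The support condition on $\widehat g$ gives
\begin{equation}\label{Eq:Gap}
\int_\T G(y-c)P(y)\,dy=0
\end{equation}
for every $c$ and every trigonometric polynomial $P$ with frequencies in $(-1/\delta,1/\delta)$.

\medskip
\noindent\emph{Step 1: the construction.}
A \emph{dimer} is a pair of points $d=\{y-r,y+r\}$ with $y\in\T$ and $0<r<\delta^2$. Let $\chi_d(t)$ be $-1$ if $\|t-y\|<r$, and $1$ otherwise. If $d\subset X$, we make $X\setminus d$ into a configuration by setting $s_{X\setminus d}=s_X\chi_d$. Then
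\begin{equation}\label{Eq:Factor}
Z_X(t)=Z_{X\setminus d}(t)\left(2\cos\frac{2\pi r}N-2\cos\frac{2\pi(t-y)}N\right).
\end{equation}

The \emph{sites} are the points of $2\Z/N\Z$. We ignore the null set of configurations that contain a site. A \emph{move} $e$ consists of a site $c=c(e)$ and an ordered $m$-tuple of disjoint dimers $d_i=\{y_i-r_i,y_i+r_i\}$. We also write $e$ for its set of $2m$ points, and we put
$$
u(e):=\prod_{i=1}^mG(y_i-c)\qquad\text{and}\qquad\chi_e:=\prod_{i=1}^m\chi_{d_i}.
$$
For a site $c$ and a configuration $U$, define
$$
W_c(U):=\delta\sum_{x\in U}w(x-c)\qquad\text{and}\qquad b_c(U):=s_U(c)\exp(-W_c(U)).
$$
The sign in $b_c$ will create the bias. The exponential suppresses moves near dense clusters of points.

Let $a=(a_c)$ be real numbers, indexed by the sites, with $|a_c|\leq\eps$. For a configuration $X$ of any even size, define
\begin{equation}\label{Eq:DefF}
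f_a(X):=\sum_M\ \prod_{e\in M}a_{c(e)}\,u(e)\,b_{c(e)}(X\setminus M).
\end{equation}
Here $M$ runs over all sets of moves contained in $X$ that have distinct sites and no points in common, and $X\setminus M$ is obtained by removing all their dimers. The empty set contributes $1$. We shall take $f=f_a$ with every $a_c$ equal to $\eps$. This function is a finite sum of bounded terms.

\medskip
\noindent\emph{Step 2: admissible means are unchanged.}
Let $H$ be as in \eqref{Eq:Admissible}. Label the $N$ points and expand $\E(f_aH)$. Consider a term in which $M$ is non-empty, and in which we have fixed the sites of $M$, the labels of the points in each dimer, and the labels of the arguments of $\psi$. Since $m>n_0$, some dimer $d=\{y-r,y+r\}$ of $M$ contains no argument of $\psi$. Let $c$ be the site of its move.

Fix $r$ and the configuration $X\setminus d$, including its sign function, and integrate over $y$. The configuration $X\setminus M$ does not depend on $y$. So the only factors that vary are $G(y-c)$, $\Delta(X)$, $\Phi(X)$ and $\prod_iZ_X(t_i)$. The last three are trigonometric polynomials in $y$, with frequencies bounded by $2$, by $2\lambda$ and, in view of \eqref{Eq:Factor}, by $k/N\leq\lambda$. By \eqref{Eq:Gap} the integral vanishes. Only $M=\emptyset$ remains, and this proves \eqref{Eq:SameMeans}.

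We need a conditional form of this identity. For a set $e$ of $2m$ distinct points, let $\E_e$ denote expectation over configurations $Y$ of $N-2m$ points, with density proportional to $\Delta(e\cup Y)$ and with a uniformly random sign. The same argument shows that
\begin{equation}\label{Eq:Palm}
\E_e(f_a)=1\qquad\text{and}\qquad
\E_e\Big(f_a(Y)\sum_{y\in Y}\psi(y)\Big)=\int_\T\psi(y)\frac{\rho_{2m+1}(e,y)}{\rho_{2m}(e)}\,dy\leq\int_\T\psi
\end{equation}
for every bounded measurable $\psi\geq0$.

\medskip
\noindent\emph{Step 3: positivity.}
In this step implied constants may depend on $m$, $g$ and $\delta$, but not on $N$, $\eps$ or the configuration. Fix a configuration $X$ of any even size, and let $\mc E$ be the set of moves contained in it. Removing a move $e$ from a configuration multiplies $b_c$ by
$$
\beta_c(e):=\chi_e(c)\exp(W_c(e)).
$$
We have $W_c(e)\leq2m\delta\leq1/2$, and $\chi_e(c)=1$ unless $e$ has a point within distance $1$ of $c$. Therefore
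\begin{equation}\label{Eq:Beta}
|\beta_c(e)|\leq2\qquad\text{and}\qquad|\beta_c(e)-1|\ll\sum_{x\in e}w(x-c).
\end{equation}
Put $I(e,e')=0$ if $e$ and $e'$ share a site or a point, and $I(e,e')=\beta_{c(e)}(e')\beta_{c(e')}(e)$ otherwise. Then \eqref{Eq:DefF} reads
$$
f_a(X)=\Xi(z),\qquad\text{where}\quad z_e=a_{c(e)}\,u(e)\,b_{c(e)}(X\setminus e).
$$
We shall verify \eqref{Eq:Small} with $\tau_e:=2\eps\,|u(e)\,b_{c(e)}(X\setminus e)|$.

Let $M$ be compatible, and put $U=X\setminus M$. Let $e'$ be a move with site $c'$. Then $\tau^M_{e'}=0$ unless $e'\subset U$ and $c'$ is not a site of $M$. In that case,
$$
\tau^M_{e'}\leq2\eps\,|u(e')|\exp\Big(-W_{c'}(U)+\sum_cW_c(e')\Big)\ll\eps\exp(-W_{c'}(U))\prod_{x\in e'}w(x-c')^2,
$$
because $\sum_cw(x-c)\ll1$ and $G\ll w^4$. Now $W^{2m}\exp(-W)$ is bounded for $W\geq0$, and $w(x-p)w(x-c')\leq w(p-c')$ for every $p\in\T$. Summing over the $2m$ points of $e'$, we obtain
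\begin{equation}\label{Eq:SiteSums}
\sum_{c(e')=c'}\tau^M_{e'}\ll\eps\qquad\text{and}\qquad\sum_{c(e')=c'}\tau^M_{e'}\sum_{x\in e'}w(x-p)\ll\eps\,w(p-c').
\end{equation}
If $e$ has site $c$, then \eqref{Eq:Beta} and the definition of $I$ give
$$
|I(e,e')-1|\ll\mathbf 1_{c=c'}+\sum_{p\in e}w(p-c')+\sum_{p\in e\cup\{c\}}\ \sum_{x\in e'}w(x-p).
$$
We insert this in \eqref{Eq:Small}, apply \eqref{Eq:SiteSums} and sum over $c'$. The result is $O(\eps)$. So Lemma \ref{Lem:Positivity} applies once $\eps$ is small, and $f_a(X)>0$.

The lemma also controls the derivatives of $f_a$. Differentiating \eqref{Eq:DefF} gives
\begin{equation}\label{Eq:Derivative}
\frac{\partial f_a}{\partial a_c}(X)=\sum_{\substack{e\subset X\\c(e)=c}}u(e)\,F_c(X\setminus e),
\end{equation}
where $F_c$ is described as follows. Let $a'$ be $a$ with $a_c$ replaced by $0$. For a configuration $Y$, write $f_{a'}(Y)=\Xi(z)$ as above. Then $F_c(Y)=b_c(Y)\,\Xi(z')$, where $z'_{e'}=z_{e'}\beta_c(e')$. By \eqref{Eq:Beta}, both $z$ and $z'$ lie in the box of Lemma \ref{Lem:Positivity}. By \eqref{Eq:Beta} and \eqref{Eq:SiteSums} with $M=\emptyset$, we have $\|z-z'\|_1\ll\eps$. Thus, for $\eps$ small enough,
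\begin{equation}\label{Eq:Compare}
F_c(Y)=b_c(Y)\,f_{a'}(Y)\exp(\vartheta(Y)),\qquad\text{with}\quad|\vartheta(Y)|\leq\delta.
\end{equation}

\medskip
\noindent\emph{Step 4: the bias.}
From now on implied constants depend only on $m$ and $g$. Fix $t\in\T$ and a site $c$. By \eqref{Eq:Derivative},
$$
\frac{\partial}{\partial a_c}\E\big(f_a(X)s_X(t)\big)=\int u(e)\,\chi_e(t)\,\rho_{2m}(e)\,\E_e\big(s_Y(t)F_c(Y)\big)\,de,
$$
where $e$ runs over the moves with site $c$, and $de=\prod_{i\leq m}2\,dy_i\,dr_i$.

The product $\rho_{2m}(e)\,\E_e(s_Y(t)F_c(Y))$ is an integral of $\Delta(e\cup Y)$ against a function of $Y$ alone. It is therefore a trigonometric polynomial in each $y_i$, with frequencies bounded by $2$. Write $\chi_{d_i}(t)=1-2\cdot\mathbf 1_{\|t-y_i\|<r_i}$ and expand $\chi_e(t)$. By \eqref{Eq:Gap}, only the term containing all $m$ indicators survives. As $m$ is even, we find that
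\begin{equation}\label{Eq:Localized}
\frac{\partial}{\partial a_c}\E\big(f_a(X)s_X(t)\big)=2^m\int_{\mc D(t)}u(e)\,\rho_{2m}(e)\,\E_e\big(s_Y(t)F_c(Y)\big)\,de,
\end{equation}
where $\mc D(t)$ is the region in which $\|t-y_i\|<r_i<\delta^2$ for all $i$.

We have $s_Y(t)s_Y(c)=1$ unless $Y$ meets a shortest arc from $c$ to $t$. Moreover $\delta\int_\T w\leq2\delta$. Hence \eqref{Eq:Compare}, \eqref{Eq:Palm} and the positivity of $f_{a'}$ give
\begin{align*}
\E_e\big(s_Y(t)F_c(Y)\big)&=\E_e\Big(f_{a'}(Y)\,s_Y(t)s_Y(c)\exp\big(\vartheta(Y)-W_c(Y)\big)\Big)\\
&=1+O\big(\delta+\|t-c\|\big).
\end{align*}
Put $v_c:=\|t-c\|/\delta$. Since $g$ is an even Schwartz function, on $\mc D(t)$ we have $u(e)=g(v_c)^m+O(\delta(1+v_c)^{-3})$. It follows that \eqref{Eq:Localized} equals
$$
J_N\left(g(v_c)^m+O\Big(\frac\delta{(1+v_c)^2}\Big)\right),\qquad\text{where}\quad J_N:=2^m\int_{\mc D(0)}\rho_{2m}(e)\,de,
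$$
uniformly in $a$. As $N\to\infty$, the determinant \eqref{Eq:Rho} tends to the determinant of the sine kernel. The latter is positive at distinct points, being a Gram determinant of linearly independent exponentials. So $J_N$ tends to a positive limit.

At $a=0$ the mean of $s_X(t)$ is $0$. We integrate along the segment on which all $a_c$ are equal, and sum over the sites. The sites other than a nearest one contribute $O(\eps J_N\delta^3)$. Hence
\begin{equation}\label{Eq:MeanSign}
\E\big(f(X)s_X(t)\big)=\eps J_N\left(g(v)^m+O\Big(\frac\delta{(1+v)^2}\Big)\right),\qquad v:=\frac{\operatorname{dist}(t,2\Z)}\delta.
\end{equation}
Consequently
$$
\E(fB_i)=\frac{\eps\delta J_N}2\left(\int_\R g^m+O(\delta)\right)\quad(i=1,2),\qquad
\E(fB_3)=\frac{\eps J_N}2\big(g(0)^m+O(\delta)\big).
$$
Both main terms are positive. Taking $\delta$ small, and then $\eps$ as required in Step 3, we obtain \eqref{Eq:Biased}.
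\end{proof}

\section{Proofs of Theorems \ref{Thm:Main} and \ref{Thm:Converse}}

We shall obtain the sequence of Theorem \ref{Thm:Main} by placing independent samples from Proposition \ref{Pro:Key} end to end. The next lemma controls the errors at the junctions. We write $\mathbb P_f$ for the probability measure with density $f$.

\begin{lem}\label{Lem:Counts}
Under $\mathbb P_f$, every moment of the number of points in an arc of length $1$ is bounded, uniformly in $N$ and in the arc. Moreover, a given arc of length $L$ is empty with probability at most $1/L$.
\end{lem}

\begin{proof}
Let $k\geq1$. Choose a non-negative Schwartz function that is at least $1$ on $[0,1]$ and whose Fourier transform is supported in $[-\lambda/k,\lambda/k]$. Let $p$ be a translate of its periodization. Then $(\sum_{x\in X}p(x))^k$ is admissible, so its mean is the same as in the circular unitary ensemble. That mean is $O_{k,\lambda}(1)$, since all the functions \eqref{Eq:Rho} are at most $1$.

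Since $n_0\geq2$, the number of points in an arc of length $L$ has the same mean and variance as in the circular unitary ensemble. The mean is $L$, and the variance is at most $L$ because $\rho_2\leq1$. Chebyshev's inequality gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
For each even $N\geq N_0$, where $N_0$ is large, choose a configuration $X_N$ with law $\mathbb P_f$, independently of the others. Regard it as a subset of $(0,N)$, and let $N-\ell_N$ be its largest point. If $s_{X_N}(0)=-1$, move this largest point to $0$. Otherwise make no change. Then translate the resulting set by
$$
T_N:=\sum_{\substack{N_0\leq N'<N\\N'\text{ even}}}N'.
$$
Let $(x_j)$ enumerate the union of these blocks. The sequence is strictly increasing. Since $T_N\sim N^2/4$ and each block has as many points as its length, we have $\mc N(x)=x+O(\sqrt x)$. We show that (1), (2) and (3) hold almost surely.

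We use the following case of Kolmogorov's strong law. If $V_N$ are independent random variables with $\operatorname{Var}(V_N)\ll N^2$, then almost surely
\begin{equation}\label{Eq:SLLN}
\sum_{N'\leq N}\big(V_{N'}-\text{mean}(V_{N'})\big)=o(N^2).
\end{equation}

Every block has an even number of points and starts at an even integer. By construction, $\sigma(T_N+t)=s_{X_N}(t)$ for $0\leq t<N-\ell_N$, away from the points of $X_N$. By Lemma \ref{Lem:Counts}, the mean of $\ell_N$ is $O(\log N)$. Hence $\sum_N\ell_N/N^2$ converges almost surely, and so $\sum_{N'\leq N}\ell_{N'}=o(N^2)$. We apply \eqref{Eq:SLLN} with $V_N=NB_i(X_N)$ and use \eqref{Eq:Biased}. This gives $\liminf B_i(T)\geq\kappa$, which is (3).

Let $\nu_k$ be the number of terms of the sequence in $[k,k+1)$. By Lemma \ref{Lem:Counts}, the Borel--Cantelli lemma and \eqref{Eq:SLLN}, we have almost surely
\begin{equation}\label{Eq:LocalCounts}
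\nu_k\ll_\eta(k+1)^\eta\quad\text{for all }\eta>0,\qquad\text{and}\qquad\sum_{k\leq T}\nu_k^n\ll_nT\quad\text{for all }n.
\end{equation}
Now fix $n$ and a test function $\varphi$ as in (1) or (2). Put $\varphi_N(u):=\sum_{k\in\Z^{n-1}}\varphi(u+Nk)$ and
$$
C_N:=\sum_{\substack{y_1,\dots,y_n\in X_N\\ \text{distinct}}}\varphi_N(y_2-y_1,\dots,y_n-y_1).
$$
This is an admissible function of $X_N$. In case (1) it has the form of the last factor of \eqref{Eq:Admissible}, and in case (2) it has the form of $\Phi$. By \eqref{Eq:SameMeans}, its mean is
$$
N\int_{\R^{n-1}}\varphi(u)\rho_n(0,u)\,du=\big(C(\varphi)+o(1)\big)N,
$$
where $C(\varphi)$ is the right hand side of \eqref{Eq:GUE}. By Lemma \ref{Lem:Counts} and H\"older's inequality, its variance is $O(N^2)$.

We next compare the sum in \eqref{Eq:GUE} with the sum of $C_N$ over the blocks contained in $[0,T]$. By \eqref{Eq:LocalCounts} and the rapid decay of $\varphi$, the terms in which the argument of $\varphi$ has size greater than $T^\eta$ contribute $O(1)$ to either sum. The remaining terms agree, except for tuples that lie within $O(T^\eta)$ of the end of a block, meet the last incomplete block, or contain a point that was moved. There are $O(T^{1/2+O_n(\eta)})$ such tuples. Thus the two sums differ by $o(T)$, and \eqref{Eq:SLLN} shows that \eqref{Eq:GUE} holds almost surely for this $\varphi$.

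Finally, by \eqref{Eq:LocalCounts} and H\"older's inequality, the sum in \eqref{Eq:GUE} is $O(T\|\varphi\|_*)$ uniformly in $\varphi$, where $\|\varphi\|_*:=\sup_u(1+|u|)^n|\varphi(u)|$. Each of our classes of test functions has a countable subset that is dense in this norm. So almost surely \eqref{Eq:GUE} holds for all of them at once. This proves (1) and (2).

For the last assertion of the theorem, replace each $s_{X_N}$ by $-s_{X_N}$ before forming the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Converse}]
Fix $h>0$, and choose $x$ uniformly in $[0,T]$. Apply \eqref{Eq:GUE} with
$$
\varphi(u)=\max\big(0,\,h-\operatorname{diam}\{0,u_2,\dots,u_n\}\big).
$$
This shows that every factorial moment of $\mc N(x+h)-\mc N(x)$ converges to the corresponding moment of the number of points of the sine process in $[0,h]$. The latter is distributed as a sum of independent Bernoulli variables, whose parameters $p_k$ are the eigenvalues of the sine kernel on $L^2(0,h)$ (see \cite{HKPV06}). Since $\sum_kp_k=h$, this law is determined by its moments. We therefore have convergence in distribution, and
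$$
\frac1T\int_0^T\sigma(x)\sigma(x+h)\,dx\longrightarrow r(h):=\prod_k(1-2p_k).
$$
Moreover $r(h)^2\leq\exp\big(-4\sum_kp_k(1-p_k)\big)$, and
$$
\sum_kp_k(1-p_k)=\int_\R\min(|u|,h)\left(\frac{\sin\pi u}{\pi u}\right)^2du\longrightarrow\infty\qquad(h\to\infty).
$$
Hence $r(h)\to0$.

Let $q$ be a bounded measurable function of period $2$. Averaging over the shifts $2,4,\dots,2K$ and applying the Cauchy--Schwarz inequality, we get
$$
\limsup_{T\to\infty}\left|\frac1T\int_0^T\sigma(x)q(x)\,dx\right|^2\leq\frac{\|q\|_\infty^2}{K^2}\sum_{1\leq j,k\leq K}r(2|j-k|),
$$
where $r(0)=1$. The right hand side tends to $0$ as $K\to\infty$. This proves the theorem for $B_1$ and $B_2$.

For $B_3$, let $0<\eta<1/4$. Take $q=(-1)^k/\eta$ on each interval $(k,k+\eta]$, and $q=0$ elsewhere. We obtain $\limsup|B_3(T)|\leq2\alpha$, where $\alpha$ is the upper density of the set $A$ of integers $k$ for which $(k,k+\eta]$ contains a term of the sequence. Divide the integers up to $T$ into blocks of length $K$. By the Cauchy--Schwarz inequality, along a sequence of values of $T$ there are at least $(\alpha^2K-\alpha+o(1))T$ ordered pairs of distinct elements of $A$ that lie in a common block. Each of these gives a different pair of terms of the sequence whose difference is within $\eta$ of an integer in $(-K,K)$. By the pair correlation conjecture, the number of such pairs is at most $(4K\eta+o(1))T$. Letting $K\to\infty$ gives $\alpha^2\leq4\eta$. Since $\eta$ is arbitrary, $B_3(T)\to0$.
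\end{proof}

\end{document}
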